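\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CP}{\mathbb CP^2}
\newcommand{\CPb}{\overline{\mathbb CP^2}}
\newcommand{\RP}{\mathbb RP}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fu}{\mathfrak u}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Kodaira Dimension of Smooth Surgeries along Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
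Suppose that the exterior of a smoothly embedded essential sphere in a symplectic four-manifold $X$ embeds smoothly in a symplectic four-manifold $M$. We prove that $\kappa(M)\ge\kappa(X)$, unless the sphere has square $-4$, is orthogonal to the canonical class, and $M$ is rational. This exception does occur. For $b^+>1$ we prove the inequality for the exterior of any sandwiched plumbing. This covers rational blow-downs of linear chains and star surgeries. In none of these results is the surgery required to respect the symplectic forms.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic fiber sum of four-manifolds cannot lower the Kodaira dimension $\kappa$. In positive genus this is due to Li--Yau \cite{LY} and Usher \cite{U2}. In genus $0$ it is the main theorem of Dorfmeister \cite{D}, whose analysis was completed in \cite{DLW}. The essential case in genus $0$ is the rational blow-down of a symplectic $-4$-sphere. Li \cite[\S3.2.2]{Li3} proposed that the inequality holds for all rational blow-downs and also raised the question for star surgeries. Park and Shin \cite{PS} address symplectic blow-downs of linear chains whose result is rational.

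All of this work concerns symplectic surgeries. However, $\kappa$ depends only on the oriented diffeomorphism type, and the surgeries make sense smoothly. We therefore drop every relation between the surgery and the symplectic forms, and we allow the piece which is glued in to be arbitrary. Throughout, $X$ and $M$ are closed connected symplectic four-manifolds. Embeddings are only assumed to be smooth, and orientation preserving in codimension $0$.

\begin{theorem}\label{sphere}
Let $V\subset X$ be a smoothly embedded sphere with $[V]\ne0$ in $H_2(X;\mathbb Q)$. Assume that the exterior of $V$ embeds in $M$. Then
\[
\kappa(M)\ge\kappa(X),
\]
unless $[V]^2=-4$, $K_X\cdot[V]=0$ and $M$ is rational.
\end{theorem}

The theorem applies to each symplectic summand of any smooth fiber sum $M=X\#_VY$ along essential spheres. A symplectic sphere is essential, and it has $K_X\cdot[V]=2$ if its square is $-4$. Hence the genus $0$ theorem of \cite{D} is a special case. There is no analogue for tori, since the exterior of the multiple fiber in a logarithmic transform of the K3 surface embeds in the K3 surface.

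The exception in Theorem \ref{sphere} cannot be removed:

\begin{theorem}\label{example}
There is a minimal symplectic manifold $X$ with $\kappa(X)=1$ containing a smoothly embedded $-4$-sphere whose rational blow-down is diffeomorphic to $\CP\#8\CPb$.
\end{theorem}

For $b^+>1$ we can replace the sphere by any sandwiched plumbing (Definition \ref{sand}). This class contains all linear chains with self-intersections at most $-2$, and more generally all negative definite trees in which no valence exceeds the absolute value of the self-intersection. So it contains the configurations of Fintushel--Stern \cite{FS2} and Park \cite{P}, the families $\mathcal W$ and $\mathcal N$ of \cite{SSW}, and the star surgery configurations of \cite{KS}. We write $X_m$ and $M_m$ for the minimal models.

\begin{theorem}\label{plumb}
Let $b^+(X)>1$ and let $N\subset X$ be a smoothly embedded sandwiched plumbing. Assume that $X\setminus\operatorname{int}N$ embeds in $M$. Then
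\[
\kappa(M)\ge\kappa(X)\qquad\text{and}\qquad 2K_{M_m}^2\ge K_{X_m}^2.
\]
\end{theorem}

Section \ref{pre} collects the facts we need from Seiberg--Witten theory. The difficulty is to count the exceptional spheres of $M$ when the configuration is not pseudoholomorphic. For $b^+>1$ we count them through the order of vanishing of a Seiberg--Witten type series. This order was studied by Mari\~no, Moore and Peradze \cite{MMP}, who followed it through some special rational blow-downs. In Section \ref{theta} we bound its change under an arbitrary replacement of $N$. The argument uses theta series of characteristic vectors, an idea which goes back to Elkies \cite{El}. Theorems \ref{plumb} and \ref{sphere} are proved in Section \ref{kod}, and Theorem \ref{example} in Section \ref{ex}.

Our results establish the following statement for single spheres, and for sandwiched plumbings when $b^+>1$. We do not prove the remaining cases, and we do not know whether the factor $2$ in Theorem \ref{plumb} is needed.

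\begin{conjecture}
Let $N\subset X$ be a smoothly embedded plumbing on the resolution graph of a rational surface singularity. If $X\setminus\operatorname{int}N$ embeds in $M$ and $\kappa(M)\ge0$, then $\kappa(M)\ge\kappa(X)$.
\end{conjecture}

\section{Preliminaries}\label{pre}

\subsection{Notation and Kodaira dimension}

For a four-manifold $U$ put $H_U=H^2(U;\mathbb R)$. Our manifolds are closed or bounded by rational homology spheres, so we identify $H_U$ with $H_2(U;\mathbb R)$. We use the same letter for a surface and its class, and we write
\[
\langle x,y\rangle=-x\cdot y,\qquad |x|^2=\langle x,x\rangle .
\]
The real first Chern class of a spin$^c$ structure $\fs$ is denoted by $c(\fs)$.

Write $X=X_m\#k\CPb$ with exceptional classes $E_1,\dots,E_k$, and put $P_X=K_{X_m}\in H_X$. Thus $K_X=P_X+\sum E_i$. Similarly $M=M_m\#l\CPb$ and $K_M=P_M+\sum E_j'$.

We use the following description of $\kappa$, see \cite{Li2,Liu}. One has $\kappa(X)=-\infty$ exactly when $X$ is rational or ruled. In that case $b^+=1$ and $X$ contains a symplectic sphere of non-negative square. Otherwise $P_X^2\ge0$, $P_X\cdot\omega\ge0$, and
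\[
\kappa(X)=\begin{cases}0&\text{if }P_X=0,\\ 1&\text{if }P_X\ne0,\ P_X^2=0,\\ 2&\text{if }P_X^2>0.\end{cases}
\]

\subsection{Basic classes}

Let $d(\fs)=\frac14(c(\fs)^2-K_X^2)$, and let $\fs_K$ be the conjugate of the canonical spin$^c$ structure, so that $c(\fs_K)=K_X$.

If $b^+=1$, let $\F$ be the closure of the component of $\{x^2>0\}$ containing $[\omega]$. It is a convex cone, and $x\cdot y\ge0$ for $x,y\in\F$. In this case we take Seiberg--Witten invariants in the chamber conjugate to that of Taubes. This chamber depends only on $\F$.

We call $\fs$ \emph{basic} if $d(\fs)\ge0$ and its Seiberg--Witten invariant is odd. The set of classes of basic structures is $\B_X\subset H_X$.

\begin{theorem}[\cite{T1,T2,FS1}; see \cite{LL} for $b^+=1$]\label{sw}\
\begin{enumerate}
\item $\fs_K$ is basic.
\item If $A\in H^2(X;\Z)$ and $\fs_K-A$ is basic, then for every compatible $J$ the class $A$ is dual to a possibly empty $J$-holomorphic curve with positive multiplicities.
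\item A structure on $X$ is basic if and only if it has $d\ge0$ and induces a basic structure on $X_m$.
\item If $b^+>1$, the set of basic structures is finite and invariant under conjugation.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{pos}
Let $\kappa(X)\ge0$ and $L,L'\in\B_{X_m}$.
\begin{enumerate}
\item If $b^+=1$, then $P_X-L\in\F$.
\item If $b^+>1$, then $|L\cdot L'|\le P_X^2=L^2$. Every basic structure on $X$ has $d=0$, and $\B_X$ consists of the classes $L+\sum\pm E_i$ with $L\in\B_{X_m}$.
\item If $b^+>1$ and $\kappa(X)=0$, then $X_m$ has exactly one basic structure.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a generic $J$ on $X_m$. An irreducible curve $C$ of geometric genus $g$ has non-negative index, so $P_X\cdot C\le g-1$. The adjunction inequality then gives $C^2\ge g-1$, and $C^2=-1$ only for an embedded sphere. By minimality all irreducible curves have $C^2\ge0$. This proves (1), and shows that any two curves intersect non-negatively.

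Let $b^+>1$. The classes $\frac12(P_X\pm L)$ and $\frac12(P_X\pm L')$ are represented by curves, so
\[
0\le(P_X-L)\cdot(P_X+L')+(P_X+L)\cdot(P_X-L')=2(P_X^2-L\cdot L').
\]
We may replace $L'$ by $-L'$, and $L^2\ge P_X^2$ because $d\ge0$. With Theorem \ref{sw}(3) this gives (2). If $P_X=0$, the curves representing $\pm\frac12L$ have total area zero. Hence they are empty, which gives (3).
\end{proof}

\subsection{Sandwiched plumbings}

We consider plumbing forests of spheres, where the vertex $v$ has self-intersection $-\beta_v$.

\begin{definition}[\cite{Sp}]\label{sand}
A weighted tree is \emph{sandwiched} if it is an induced weighted subgraph of a tree obtained from a single $-1$-vertex by blowing up vertices and edges. We call the latter an \emph{ambient tree}. A forest $\Gamma$ is sandwiched if its components are. Its plumbing $N$ is the boundary sum of the plumbings of the components.
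\end{definition}

Disjointly embedded plumbings can be joined along arcs, so Theorem \ref{plumb} covers them as well. Put $n=b_2(N)$, $\Sigma=\partial N$ and $p=|H_1(\Sigma;\Z)|$. Every spin$^c$ structure on $\Sigma$ extends over $N$.

A \emph{definite filling} is a compact connected oriented $W$ with $\partial W=\Sigma$ and $b_1(W)=b^+(W)=0$. For $\fw\in\Spinc(W)$ and $t\in\Spinc(\Sigma)$ set
\[
\mu(\fw)=|c(\fw)|^2-b_2(W),\qquad
\mu_t=\min\{\mu(\fn):\fn\in\Spinc(N),\ \fn|_\Sigma=t\}.
\]

\begin{lemma}\label{sharp}
$\Sigma$ is a monopole L-space. If $W$ is a definite filling and $\fw|_\Sigma=t$, then $\mu(\fw)\in\mu_t+8\Z_{\ge0}$.
\end{lemma}

\begin{proof}
Sandwiched trees are rational \cite{Sp}. By N\'emethi \cite[\S\S6, 8]{N}, the boundary of a rational plumbing is an L-space with correction terms $-\mu_t/4$. Both properties pass to connected sums, and the Heegaard and monopole notions of L-space agree \cite{KLT}. The inequality $\mu(\fw)\ge\mu_t$ is now \cite[Theorem 9.6]{OS1}. The congruence holds because a characteristic class of the closed manifold $W\cup-N$ has square congruent to the signature modulo $8$.
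\end{proof}

We call $\fw$ \emph{short} if $\mu(\fw)=\mu_t$.

\subsection{Splitting of basic structures}\label{split}

Let $N\subset X$ and $Z=X\setminus\operatorname{int}N$, and suppose that $Z$ embeds in $M$. Put $W=M\setminus\operatorname{int}Z$ and $b=b_2(W)$.

\begin{lemma}
$W$ is a definite filling.
\end{lemma}

\begin{proof}
If an L-space separates a closed manifold into two pieces with $b^+>0$, then all Seiberg--Witten invariants vanish modulo $2$, by the pairing formula of \cite[\S3.6]{KM}. Such a manifold is not symplectic. Since $b^+(Z)>0$, we get $b^+(W)=0$.

If $b_1(W)>0$, then $M$ has a connected double cover which is trivial over $Z$, because $b_1(\Sigma)=0$. This cover is symplectic, and a copy of $\Sigma$ separates the two copies of $Z$. This is again impossible.
\end{proof}

We have orthogonal splittings $H_X=H_Z\oplus H_N$ and $H_M=H_Z\oplus H_W$. Spin$^c$ structures on $X$ and $M$ are pairs $\fz\cup\fn$ and $\fz\cup\fw$ which agree on $\Sigma$. Comparing Euler characteristics and signatures gives $K_M^2+b=K_X^2+n$. Hence
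\begin{gather}
k+b-n=l+P_X^2-P_M^2,\label{count}\\
4d(\fz\cup\fw)+\mu(\fw)=4d(\fz\cup\fn)+\mu(\fn).\label{dim}
\end{gather}
If $b^+=1$, we change the sign of $\omega_M$ if necessary, so that the cones $\F$ of $X$ and $M$ agree on $H_Z$.

\begin{theorem}[{\cite[Theorem 1]{Mi}}]\label{glue}
If $\fz\cup\fn$ and $\fz\cup\fw$ both have $d\ge0$, then one is basic if and only if the other is. This includes the case $W=N$, $M=X$.
\end{theorem}

\section{Orders of vanishing}\label{theta}

Let $N$ be sandwiched and let $W$ be a definite filling with $b_2(W)=b$. Fix spin$^c$ structures $\fu_N$ and $\fu_W$ with the same restriction $t_0$ to $\Sigma$. For $U\in\{N,W\}$, $u=c(\fu_U)$ and $z\in H_U\otimes\C$, define
\[
\sigma^U_t(z)=\sum_{\fs|_\Sigma=t,\ \fs\text{ short}}e^{\pi i\langle c(\fs),\,z+u/2\rangle}.
\]
Let $\ord$ denote the order of vanishing at the origin, with $\ord0=\infty$. The goal of this section is the following estimate.

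\begin{theorem}\label{order}
For all complex numbers $h_t$, $t\in\Spinc(\Sigma)$,
\[
\ord\sum_th_t\sigma^W_t\ \ge\ \ord\sum_th_t\sigma^N_t+b-n .
\]
\end{theorem}

\subsection{Theta functions}

Let $\tau$ lie in the upper half plane $\mathbb H$, write $q^a=e^{2\pi ia\tau}$, and let $\eta$ be the Dedekind function. Define $\theta^U=(\theta_t^U)_t$, with values in $\C^p$, by
\[
\theta^U_t(\tau,z)=\eta(\tau)^{-3b_2(U)}\sum_{\fs|_\Sigma=t}q^{|c(\fs)|^2/8}\,e^{\pi i\langle c(\fs),\,z+u/2\rangle}.
\]
By Lemma \ref{sharp}, we have locally uniformly in $z$
\begin{equation}\label{cusp}
q^{-\mu_t/8}\theta_t^U(\tau,z)\longrightarrow\sigma_t^U(z)\qquad\text{as }\operatorname{Im}\tau\to\infty .
\end{equation}

\begin{lemma}\label{modular}
There are constant matrices $\mathsf S,\mathsf T$, the same for $U=N$ and $U=W$, such that
\begin{align*}
\theta^U(\tau+1,z)&=\mathsf T\,\theta^U(\tau,z),\\
\theta^U(-1/\tau,z/\tau)&=\tau^{-b_2(U)}e^{\pi i\langle z,z\rangle/\tau}\,\mathsf S\,\theta^U(\tau,z).
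\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{sharp} we can take $\mathsf T=\operatorname{diag}(e^{\pi i\mu_t/4})$. Let $\operatorname{lk}$ be the linking form on $H^2(\Sigma;\Z)$, with the sign for which it is induced by $\langle\,,\rangle$ modulo $\Z$. We claim that
\[
\mathsf S_{tt'}=p^{-1/2}\,e^{-\pi i\mu_{t_0}/2}\,e^{-2\pi i\operatorname{lk}(t'-t_0,\;t-\bar t_0)}.
\]

Let $\Lambda=H_2(U;\Z)/\text{torsion}$. For a class $\gamma$ of characteristic vectors in $\Lambda^*$ modulo $2\Lambda$, put $\Theta_\gamma=\sum_{c\in\gamma}q^{|c|^2/8}e^{\pi i\langle c,z+u/2\rangle}$. Poisson summation gives
\[
\Theta_\gamma\Bigl(-\frac1\tau,\frac z\tau\Bigr)=\Bigl(\frac\tau i\Bigr)^{b_2(U)/2}e^{\pi i\langle z,z\rangle/\tau}\,
\frac{e^{-\pi i|u|^2/2}}{\sqrt{\det\Lambda}}\sum_{\gamma'}e^{-\frac{\pi i}2\langle\gamma'-u,\gamma+u\rangle}\Theta_{\gamma'}(\tau,z).
\]

Let $I\subset H^2(\Sigma;\Z)$ be the image of the torsion subgroup of $H^2(U;\Z)$. By duality, the image of the whole group $H^2(U;\Z)$ is $I^\perp$. So $\theta^U_t=0$ unless $t$ lies in $t_0+I^\perp=\bar t_0+I^\perp$. For such $t$, the extensions of $t$ form one orbit of $H_2(U;\Z)$. Hence $\eta^{3b_2(U)}\theta_t^U=m\,\Theta_{\gamma(t)}$, with $m$ independent of $t$. The map $t\mapsto\gamma(t)$ is onto and its fibers are the cosets of $I$. In particular $p=|I|^2\det\Lambda$.

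For $t\in t_0+I^\perp$ the claim now follows from $\eta(-1/\tau)=(\tau/i)^{1/2}\eta(\tau)$ and $|u|^2-b_2(U)\equiv\mu_{t_0}\pmod 8$. For the other $t$, the character $\operatorname{lk}(\,\cdot\,,t-\bar t_0)$ is nontrivial on $I$. Then $\sum_{t'}\mathsf S_{tt'}\theta^U_{t'}=0$, as required.
\end{proof}

\subsection{Jets of theta functions}

Next we find $p$ Taylor coefficients which distinguish the theta functions of $N$, simultaneously for all $\tau$ and at the cusp.

Let $Q$ be an integral symmetric form on $\Z^\Gamma$, and put $\beta_v=Q(v,v)$ for each vertex $v$. For $\tau\in\mathbb H$ let $\T_\tau(Q)$ be the space of entire functions on $\C^\Gamma$ such that, for all $v$,
\[
f(z+v)=(-1)^{\beta_v}f(z),\qquad f(z+\tau v)=(-1)^{\beta_v}e^{-\pi i\tau\beta_v-2\pi iQ(v,z)}f(z).
\]
To define $\T_\infty(Q)$, consider linear combinations $f$ of functions $e^{\pi ic(z)}$, where $c$ is a linear form with $c(v)\in\{-\beta_v,-\beta_v+2,\dots,\beta_v\}$ for all $v$. Let $f_v^\pm$ be the sum of the terms with $c(v)=\pm\beta_v$. Then $f\in\T_\infty(Q)$ means that, for all $v$,
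\[
f_v^-=(-1)^{\beta_v}e^{-2\pi iQ(v,z)}f_v^+ .
\]
These relations are a signed version of those in \cite{OS2}. We write $\T_\tau(\Gamma)$ when $Q=\langle\,,\rangle$.

Substituting $c+2v$ for $c$ shows that $\theta^N_t(\tau,\cdot)\in\T_\tau(\Gamma)$. A short class $c$ satisfies $|\langle c,v\rangle|\le\beta_v$, and if $\langle c,v\rangle=\pm\beta_v$, then $c\mp2v$ is short too. Hence $\sigma_t^N\in\T_\infty(\Gamma)$.

By a \emph{jet of degree $j$} we mean a linear functional on holomorphic germs at $0$ which depends only on the homogeneous Taylor term of degree $j$.

\begin{lemma}\label{jets}
For sandwiched $\Gamma$ there are jets $\partial_1,\dots,\partial_p$ with the following property. Let $\tau\in\mathbb H\cup\{\infty\}$, let $f\in\T_\tau(\Gamma)$, and let $g$ be a germ with $g(0)\neq0$. If $\partial_i(gf)=0$ for all $i$, then $f=0$.
\end{lemma}

\begin{proof}
Let $\vartheta_\tau$ be the odd Jacobi theta function, which has simple zeros at $\Z+\tau\Z$, and let $\vartheta_\infty(s)=\sin\pi s$. It spans $\T_\tau$ for the rank one form $(1)$.

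We use the following division property. Let $\lambda\ne0$ be a linear form with all $\lambda(v)\in\{0,\pm1\}$. If $f\in\T_\tau(Q)$ vanishes on $\{\lambda=0\}$, then
\begin{equation}\label{divide}
f=\vartheta_\tau(\lambda)f'\quad\text{with}\quad f'\in\T_\tau(Q-\lambda^2).
\end{equation}
For $\tau\in\mathbb H$, quasi-periodicity makes $f$ vanish wherever $\lambda\in\Z+\tau\Z$, and the multipliers divide. For $\tau=\infty$, this is division of Laurent polynomials, under which the extreme terms in each variable are multiplicative.

Choose an ambient tree for each component of $\Gamma$. We use induction on the number of vertices of $\Gamma$, and then on the total size of the ambient trees. For the empty graph $p=1$, and we take evaluation at $0$. Otherwise let $x$ be the vertex created last in one of the ambient trees. If $x$ is neither in $\Gamma$ nor adjacent to it, we blow it down and obtain a smaller ambient tree. Two cases remain.

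\emph{Case 1: $x\in\Gamma$.} Then $\beta_x=1$. Blowing down $x$ gives a sandwiched forest $\Gamma'$ with the same determinant $p$. Put $\lambda=\langle x,\cdot\rangle$. If $\lambda(z)=0$, then $s\mapsto f(z+sx)$ is a multiple of $\vartheta_\tau$, so $f(z)=0$. Thus \eqref{divide} applies.

The form $Q-\lambda^2$ has $x$ in its radical, and on the other vertices it is the form of $\Gamma'$. Hence $f'$ is independent of the coordinate $z_x$ and lies in $\T_\tau(\Gamma')$. Use the other coordinates on $\{\lambda=0\}$. The restriction of $gf/\lambda$ to this hyperplane is $f'$ times a unit, and we apply the jets of $\Gamma'$ to it. A jet of degree $j$ of this restriction is a linear function of the degree $j+1$ term of $gf$, so it is given by a jet of degree $j+1$ of $gf$. These are the required $p$ jets.

\emph{Case 2: $x\notin\Gamma$ is adjacent to $v\in\Gamma$.} The vertex $v$ is unique, since the component is connected and the ambient graph is a tree. Let $\Gamma_0$ be obtained by replacing $\beta_v$ with $\beta_v-1$, and let $\Gamma_1=\Gamma\setminus\{v\}$. Blowing down $x$ shows that $\Gamma_0$ has smaller ambient trees, so the induction hypothesis applies to both. Their determinants satisfy $p=p_0+p_1$.

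Apply the $p_1$ jets of $\Gamma_1$ to the restriction of $gf$ to $\{z_v=0\}$. The restriction of $f$ lies in $\T_\tau(\Gamma_1)$, so it is zero if these jets vanish. In that case $f=\vartheta_\tau(z_v)f'$ with $f'\in\T_\tau(\Gamma_0)$, by \eqref{divide}. The $p_0$ jets of $\Gamma_0$, applied to $gf/z_v$, give the remaining jets as in Case 1.
\end{proof}

\subsection{Proof of Theorem \ref{order}}

We pass to modular Taylor coefficients, as is customary for Jacobi forms (compare \cite[\S3]{EZ}). Let $\mathsf E(\tau)=1-24q-\cdots$ be the Eisenstein series of weight $2$, which satisfies $\mathsf E(-1/\tau)=\tau^2\mathsf E(\tau)+6\tau/\pi i$. Put
\[
\tilde\theta^U=e^{\pi^2\mathsf E(\tau)\langle z,z\rangle/6}\,\theta^U,\qquad
\tilde\sigma^U=e^{\pi^2\langle z,z\rangle/6}\,\sigma^U .
\]
If $\partial$ is a jet of degree $j$, then by Lemma \ref{modular} the vector $\phi(\tau)=\partial\tilde\theta^U(\tau,\cdot)$ satisfies
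\begin{equation}\label{weight}
\phi(\tau+1)=\mathsf T\phi(\tau),\qquad \phi(-1/\tau)=\tau^{j-b_2(U)}\mathsf S\phi(\tau).
\end{equation}

Let $\partial_i$ be the jets of Lemma \ref{jets}, of degrees $j_i$. The $p$ functions $\theta_t^N(\tau,\cdot)$ are nonzero and have disjoint Fourier supports, so they are linearly independent. The same holds for the $\sigma_t^N$. By Lemma \ref{jets}, the vectors $\partial_i\tilde\theta^N$ form a basis of $\C^p$ for every $\tau$, and so do the vectors $\partial_i\tilde\sigma^N$.

For a jet $\partial$ of degree $j$ on $H_W\otimes\C$ we can therefore write
\[
\partial\tilde\theta^W=\sum_ia_i(\tau)\,\partial_i\tilde\theta^N
\]
with unique holomorphic functions $a_i$ on $\mathbb H$. By \eqref{cusp} and Cramer's rule they have finite limits at the cusp, and
\[
\partial\tilde\sigma^W=\sum_ia_i(\infty)\,\partial_i\tilde\sigma^N .
\]
By \eqref{weight}, $a_i$ is a modular form for $SL_2(\Z)$ of weight $(j-b)-(j_i-n)$. Holomorphic modular forms of negative weight vanish. Hence only terms with $j_i\le j-b+n$ occur.

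Now suppose that $\ord\sum h_t\sigma^N_t\ge m$ and $j<m+b-n$. Every term which occurs has $j_i<m$, so $\partial\sum h_t\tilde\sigma^W_t=0$. This proves the theorem. \qed

\section{Kodaira dimension}\label{kod}

We return to the setting of Section \ref{split}.

\subsection{The case $b^+>1$}

Here $\kappa(X)\ge0$ and $\kappa(M)\ge0$. For $L\in\B_{X_m}$ we introduce three sets:
\begin{itemize}
\item $\mathcal C_L$, the basic structures on $X$ with class of the form $L+\sum\pm E_i$;
\item $\mathcal Z_L$, their restrictions to $Z$;
\item $\mathcal D_L$, the structures $\fz\cup\fw$ on $M$ with $\fz\in\mathcal Z_L$ and $\fw$ short.
\end{itemize}

\begin{lemma}\label{cubes}
$\mathcal C_L$ consists of all $\fz\cup\fn$ with $\fz\in\mathcal Z_L$ and $\fn$ short. The sets $\mathcal D_L$ are pairwise disjoint, and their union is the set of basic structures on $M$.
\end{lemma}

\begin{proof}
The extensions of $\fz$ over $N$ differ by classes $v\in H_2(N;\Z)$, and twisting by $v$ changes $c$ by $2v$. By Theorem \ref{glue} and Lemma \ref{pos}(2), no twist of a basic structure has $d>0$. So basic structures are short on $N$, and
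\begin{equation}\label{adj}
c\cdot v\le-v^2\qquad\text{for } c\in\B_X,\ v\in H_2(N;\Z).
\end{equation}
The twist by $v$ is short exactly when equality holds, and then it is basic.

Suppose that equality holds for $c=L+\sum\epsilon_iE_i$, and write $c+2v=L'+\sum\epsilon_i'E_i$. We must show that $L'=L$. We have $v=v_0+\sum m_iE_i$ with $v_0=\frac12(L'-L)$ and $m_i\in\{0,-\epsilon_i\}$. Lemma \ref{pos}(2) gives $v_0^2\ge0$.

Take any $L''\in\B_{X_m}$. For the classes $\pm L''+\sum\epsilon_iE_i$, inequality \eqref{adj} reads $\pm L''\cdot v_0\le-v_0^2$. Hence $L''\cdot v_0=v_0^2=0$, and equality holds in \eqref{adj} for these classes too. It follows that $L''+2v_0\in\B_{X_m}$. Thus the finite set $\B_{X_m}$ is invariant under translation by $2v_0$, and $v_0=0$.

This proves the first assertion, and it shows that the $\mathcal Z_L$, hence the $\mathcal D_L$, are disjoint. The elements of $\mathcal D_L$ are basic by \eqref{dim} and Theorem \ref{glue}. Conversely, let $\fz\cup\fw$ be basic and choose a short $\fn$ extending $\fz$. By \eqref{dim} and Lemma \ref{sharp}, $d(\fz\cup\fn)\ge d(\fz\cup\fw)\ge0$. So $\fz\cup\fn$ is basic, both dimensions are zero, and $\fw$ is short.
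\end{proof}

\begin{proof}[Proof of Theorem \ref{plumb}]
Choose a spin$^c$ structure on $X$ which agrees on $Z$ with the structure $\fs_K$ of $M$, and let $u_X$ be its class. Use the restrictions of these two structures as $\fu_N$ and $\fu_W$. Define functions on $H_X\otimes\C$ and $H_M\otimes\C$ by
\[
f_L(y)=\sum_{\fs\in\mathcal C_L}e^{\pi i\langle c(\fs),\,y+u_X/2\rangle},\qquad
g_L(y)=\sum_{\fs\in\mathcal D_L}e^{\pi i\langle c(\fs),\,y+K_M/2\rangle}.
\]
Each class $L+\sum\pm E_i$ occurs equally often in $\mathcal C_L$, and $u_X\cdot E_i$ is odd. Hence
\begin{equation}\label{sines}
f_L(y)=\alpha_L\,e^{\pi i\langle L,y\rangle}\prod_{i=1}^k\sin\pi\langle E_i,y\rangle,\qquad \alpha_L\ne0 .
\end{equation}

By Lemma \ref{cubes}, $f_L=\sum_th_{L,t}\,\sigma^N_t$ and $g_L=\sum_th_{L,t}\,\sigma_t^W$ with the same entire functions $h_{L,t}$ on $H_Z\otimes\C$. Expand these in Taylor series and apply Theorem \ref{order} to the coefficient of each monomial. For all constants $x_L$ we obtain
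\begin{equation}\label{transfer}
\ord\sum x_Lg_L\ \ge\ \ord\sum x_Lf_L+b-n .
\end{equation}

Since $M$ has a basic structure, we can fix $L$ with $\mathcal D_L\ne\emptyset$. We claim that
\begin{equation}\label{upper}
\ord g_L\le l+P_M^2 .
\end{equation}
For $c\in\B_M$ put $\delta_j=\langle c,E_j'\rangle$ and $a=\frac12(P_M^2-c\cdot P_M)$. By Lemma \ref{pos}(2), $\delta_j=\pm1$ and $a$ is an integer between $0$ and $P_M^2$. Moreover
\[
e^{\pi i\langle c,K_M\rangle/2}=i^{\,l-P_M^2}(-1)^a\prod_j\delta_j .
\]
The polynomial
\[
R(c)=\prod_{j=1}^l\delta_j\ \prod_{r=1}^{P_M^2}\bigl(r-\tfrac12-a\bigr)
\]
has degree at most $l+P_M^2$ in $c$. On $\B_M$ it is nonzero, with sign $(-1)^a\prod\delta_j$. Consider the constant coefficient operator which multiplies $e^{\pi i\langle c,y\rangle}$ by $R(c)$. Applied to $g_L$ and evaluated at $0$, it gives $i^{\,l-P_M^2}\sum_{\mathcal D_L}|R(c(\fs))|\ne0$. This proves \eqref{upper}.

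Combining \eqref{upper}, \eqref{transfer}, \eqref{sines} and \eqref{count}, we find
\[
l+P_M^2\ \ge\ k+b-n\ =\ l+P_X^2-P_M^2 .
\]
So $2P_M^2\ge P_X^2$. In particular $\kappa(X)=2$ implies $\kappa(M)=2$.

It remains to exclude $\kappa(X)=1$, $\kappa(M)=0$. In that case $k+b-n=l$. As $P_X\ne0$, one of the basic classes $\pm P_X$ differs from $L$; call it $L'$. By \eqref{sines}, $f_L/\alpha_L-f_{L'}/\alpha_{L'}$ has order $k+1$. So $g=g_L/\alpha_L-g_{L'}/\alpha_{L'}$ has order greater than $l$, by \eqref{transfer}.

By Lemma \ref{pos}(3), a basic structure on $M$ is determined by the signs $\delta_j$. Since $\mathcal D_L$ is nonempty and disjoint from $\mathcal D_{L'}$, the function $g$ is a nontrivial combination of the $2^l$ corresponding exponentials. But the coefficient belonging to the signs $\delta^0_j$ is extracted at $0$ by the operator with symbol $\prod_j\frac12(1+\delta_j^0\delta_j)$, which has order $l$. Hence $\ord g\le l$, a contradiction.
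\end{proof}

\subsection{The case $b^+=1$}

We first show how to read off $\kappa$ and the exceptional classes from the basic classes.

\begin{lemma}\label{hull}
Let $b^+(M)=1$ and let $a\in\F$ lie in the convex hull of $\B_M$. Then $\kappa(M)\ge0$. If $a\ne0$ then $\kappa(M)\ge1$, and if $a^2>0$ then $\kappa(M)=2$.
\end{lemma}

\begin{proof}
Suppose that $\kappa(M)=-\infty$. Take a symplectic sphere $S$ with $S^2\ge0$, and a $J$ making it holomorphic. Theorem \ref{sw}(2) gives $a\cdot S\le K_M\cdot S<0$, although $a,S\in\F$. So $\kappa(M)\ge0$.

The orthogonal projection $a_0$ of $a$ to $H_{M_m}$ lies in $\F$. It satisfies $a_0^2\ge a^2$, and it is nonzero if $a$ is. By Lemma \ref{pos}(1), $P_M\in a_0+\F$. The remaining claims follow.
\end{proof}

If $\kappa(X)\ge0$ and $v\in H_X$, put $s(v)=|P_X\cdot v|+\sum_i|E_i\cdot v|$. For integral $v$ we have $s(v)\equiv v^2\pmod2$.

\begin{lemma}\label{span}
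Let $b^+(X)=1$ and $\kappa(X)\ge0$. Suppose that, for each $\epsilon=\pm1$ and each $c\in\B_X$ with $c\cdot v=\epsilon s(v)$, there is $r>0$ with $c+\epsilon rv\in\B_X$. Then $v$ lies in the span of the $E_i$.
\end{lemma}

\begin{proof}
Let $v_0$ be the projection of $v$ to $H_{X_m}$. We may assume that $P_X\cdot v\ge0$. Then some $c=P_X+\sum\pm E_i$ has $c\cdot v=s(v)$. Hence $P_X+rv_0\in\B_{X_m}$, and $-v_0\in\F$ by Lemma \ref{pos}(1). As $P_X\in\F$, this forces $P_X\cdot v=0$. The same argument now applies to $-v$ and gives $v_0\in\F$. So $v_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
We may assume that $\kappa(X)\ge0$. Then $V^2=-r<0$, because a symplectic manifold containing an essential smooth sphere of non-negative square is rational or ruled \cite{Li1}. A tubular neighborhood $N$ of $V$ is sandwiched. By Theorem \ref{plumb} we may assume that $b^+(X)=1$. After blowing up a point of $W$ we may also assume that $b\ge1$.

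Let $A$ be the plumbing on a chain of $r-1$ spheres of square $-2$ (a ball if $r=1$), so that $\partial A=-\Sigma$. By Donaldson's theorem \cite{Don}, the lattice of $W\cup A$ has an orthonormal basis $e_i$ for $\langle\,,\rangle$. Up to signed permutations of the basis, the chain is one of
\[
\text{(I)}\ \ e_1-e_2,\dots,e_{r-1}-e_r,\qquad\quad
\text{(II)}\ \ e_1-e_2,\ e_2-e_3,\ -e_1-e_2\quad(r=4).
\]
The lattice of $W$ is its orthogonal complement.

\emph{Case (I).} The closed manifold $N\cup A$ is also of type (I), with $V=e_1+\dots+e_r$ for a suitable orientation. This gives an isometric embedding $\iota:H_X\to H_M$ which is the identity on $H_Z$. Its orthogonal complement is spanned by the $e_j$ with $j>r$.

Let $\fz\cup\fn$ be basic with class $c$. Extend $\fn$ over $N\cup A$, with class $x$. Then $x+\sum_{j>r}\pm e_j$ is the class of a spin$^c$ structure on $W\cup A$. The two structures agree on the simply connected manifold $A$, hence on $\Sigma$. By Theorem \ref{glue}, $\iota(c)+\sum_{j>r}\pm e_j\in\B_M$. Take $c=P_X+\sum\pm E_i$ and average over all signs. We find that $\iota(P_X)$ lies in the convex hull of $\B_M$. Lemma \ref{hull} gives $\kappa(M)\ge\kappa(X)$.

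\emph{Case (II).} Now $V^2=-4$, and the lattice of $W$ has an orthonormal basis $G_1,\dots,G_b$. So $\mu(\fw)\in8\Z_{\ge0}$ for all $\fw$. By Lemma \ref{sharp}, only the two conjugate structures on $\Sigma$ given by $c(\fn)\cdot V=\pm2$ can extend over $W$. At least one does, so both do. As the lattice is unimodular, each has an extension with any prescribed characteristic vector.

Let $\pr(x)=x+\frac14(x\cdot V)V$ be the projection to $H_Z$. By \eqref{dim} and Theorem \ref{glue}, $\B_M$ consists of the classes
\begin{equation}\label{BM}
\pr(c)+\sum w_jG_j,\qquad c\in\B_X,\quad c\cdot V=\pm2,\quad w_j\text{ odd},
\end{equation}
whose square is at least $K_M^2$. In particular $\pr(c)$ lies in the convex hull of $\B_M$ whenever $c=P_X+\sum\pm E_i$ and $c\cdot V=\pm2$.

Choose the signs of $V$ and the $E_i$ so that $P_X\cdot V\ge0$ and $m_i=E_i\cdot V\ge0$. The number $s(V)$ is even. If $s(V)\ge4$, then twisting by $\pm V$ and Theorem \ref{glue} verify the hypothesis of Lemma \ref{span}. Then $P_X\cdot V=0$ and $\sum m_i^2=4\le\sum m_i$, so the nonzero $m_i$ are $(1,1,1,1)$. This leaves three possibilities.

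(a) \emph{$P_X\cdot V>0$.} Then $s(V)=2$. If $P_X\cdot V=2$, put $x=P_X$. Otherwise put $x=P_X+E_i$ for the unique $i$ with $m_i=1$. Averaging over the signs of the other exceptional classes shows that $a=\pr(x)=x+\frac12V$ lies in the convex hull of $\B_M$. We have $a^2=x^2+1\ge P_X^2$ and $a\cdot P_X>0$, so $a\in\F\setminus\{0\}$. Lemma \ref{hull} gives $\kappa(M)\ge\kappa(X)$.

(b) \emph{$P_X\cdot V=0$ and $s(V)>0$.} The nonzero $m_i$ are $(2)$, $(1,1)$ or $(1,1,1,1)$. So some $e=\sum\pm E_i$ has $e\cdot V=2$. The midpoint of $\pr(P_X+e)$ and $\pr(P_X-e)$ is $P_X$. Lemma \ref{hull} again gives $\kappa(M)\ge\kappa(X)$.

(c) \emph{$s(V)=0$.} Then $K_X\cdot V=0$. The $E_i$ and $G_j$ are $k+b$ orthogonal integral classes of square $-1$ in $M$. By \eqref{BM}, the reflection $c\mapsto c+2(c\cdot v)v$ in any one of them preserves $\B_M$. If $\kappa(M)\ge0$, then Lemma \ref{span}, applied to $M$, puts all of them in the span of the $E'_j$. Hence $l\ge k+b$. Now \eqref{count} gives $P_M^2\ge P_X^2+1$, and $\kappa(M)=2$.

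Finally, in case (c) the manifold $M$ cannot be irrational ruled. If it were, then $b_1(X)=b_1(M)\ge2$, and two classes in $H^1(X;\mathbb R)=H^1(Z;\mathbb R)=H^1(M;\mathbb R)$ would have a nonzero product $x\in H_Z$. This class has square zero and is orthogonal to the spheres $V$ and $E_i$. However, $0\le P_X^2=9-4b_1(X)-b^-(X_m)$ gives $b^-(X_m)\le1$. So the orthogonal complement of $V$ and the $E_i$ is positive definite, a contradiction.
\end{proof}

\section{A $-4$-blow-down with $\kappa(M)<\kappa(X)$}\label{ex}

We find a $-4$-sphere in the complement of a fiber of $E(1)$ whose blow-down makes knot surgery along that fiber trivial.

Let $R_j$ be the disk bundle over $\RP^2$ with oriented total space and Euler number $j$. The exterior of a conic in $\CP$ is $R_{-1}$, and the $-4$-blow-down replaces a neighborhood of the sphere by $R_{-1}$. Let $\ell$ be a line and $C_2$ a conic in $\CPb$. The exterior of $C_2$ is $R_1$. Let $(4\CPb,V')$ be the connected sum of four copies of the pair $(\CPb,\ell)$.

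\begin{lemma}\label{local}
There is a $-4$-sphere $V\subset4\CPb\setminus V'$ whose blow-down turns $(4\CPb,V')$ into $(\CPb,C_2)\#2\CPb$.
\end{lemma}

\begin{proof}
Let $D'$ be a tubular neighborhood of $\ell\#\ell\subset2\CPb$. One handle slide shows that its exterior $D$ is also a disk bundle over $S^2$ of Euler number $-2$. The circle fibers of both bundles are isotopic to $\RP^1$ in the common boundary $\RP^3$. Summing two copies of $2\CPb$ at points of $\RP^3$ gives
\[
4\CPb=(D\natural D)\cup_{\Sigma_0}(D'\natural D'),\qquad\Sigma_0=\RP^3\#\RP^3 .
\]
Here $V'$ is the tube sum of the zero sections in $D'\natural D'$. Let $V$ be the corresponding tube sum in $D\natural D$.

Slide one $2$-handle of $D\natural D$ over the other. This exhibits $D\natural D$ as a neighborhood of $V$ together with one $2$-handle, whose belt circle is $\gamma=\RP^1\#\RP^1\subset\Sigma_0$. The same holds for $V'$. So the exterior of $V\cup V'$ is $\Sigma_0\times[0,1]$ with a $2$-handle attached along $\gamma$ on each side. The second homology of each half is generated by the difference of the two zero sections, which has square $-4$. Since $\gamma$ has finite order in homology, this square determines the framing.

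On the other hand, $R_0$ is the product of a punctured $\RP^3$ with an interval. So $\partial R_0=\Sigma_0$, with circle fiber $\gamma$. Blowing up a point of the zero section exhibits $R_j\#\CPb$ as $R_{j-1}$ with a $2$-handle attached along a fiber, and the belt circle is a fiber of $\partial R_j$. The second homology of this cobordism is generated by twice the exceptional class, which again has square $-4$.

Taking $j=0$ and $j=1$, we identify the exterior of $V\cup V'$ with $(R_1\#2\CPb)\setminus\operatorname{int}R_{-1}$. Every orientation preserving diffeomorphism of $L(4,1)$ is isotopic to a map of circle bundles over $S^2$ \cite{Bo}. So gluing in $R_{-1}$ is a blow-down of $V$, and gluing back the neighborhood of $V'$ gives the stated pair.
\end{proof}

Let $C_3\subset\CP\#5\CPb$ be the proper transform of a smooth cubic through the five points. If $F$ is a regular fiber of $E(1)$, then
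\[
(E(1),F)=(\CP\#5\CPb,C_3)\,\#\,(4\CPb,V').
\]
Thus $V\subset E(1)\setminus F$. By Lemma \ref{local}, its blow-down is $M_0=\CP\#8\CPb$, and $F$ becomes the torus $F_0=C_3\#C_2$.

\begin{lemma}\label{torus}
$F_0$ is isotopic to the connected sum of an unknotted torus in a ball with a regular fiber $S$ of a ruling of $M_0$.
\end{lemma}

\begin{proof}
Blow up a nodal cubic at its node and at five smooth points, and blow up two points off the cubic. The proper transform $S\subset M_0$ is a holomorphic sphere of square $0$, hence a fiber of a ruling. Its exterior is $(S^2\times D^2)\#7\CPb$.

Smoothly, the blow-up at the node is the connected sum with $\CPb$ at the intersection point of two lines. In the neck $S^3\times[-1,1]$ the sphere $S$ is $\partial H\times[-1,1]$, where $H\subset S^3$ is a Hopf annulus. Replacing this part by $H\times\{\pm1\}$ smooths the nodes on both sides, and gives $C_3\sqcup C_2$.

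Write $H=S^1\times[-1,1]$, and cut the solid torus $H\times[-1,1]$ into two balls $B_\pm$ lying over the two halves of $S^1$. Ambient surgery on $\partial H\times[-1,1]$ along $B_+$ gives the same surface as ambient surgery on $H\times\{\pm1\}$ along $B_-$. The second surgery produces $C_3\#C_2$. So $F_0$ is obtained from $S$ by attaching an orientable tube.

The exterior of $S$ is simply connected. Hence the core of the tube is homotopic, and therefore isotopic, to a short trivial arc. An orientable tube is determined by its core (compare \cite{Boy}), and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By Lemma \ref{torus} we may assume that $F_0$ lies in a neighborhood $\nu S=S^2\times D^2$. Regard $\nu S$ as the exterior of a circle in $S^4$. There $F_0$ is the unknotted torus, so we can write
\[
S^4=(S^1\times B^3)\cup(D^2\times S^2),\qquad F_0=S^1\times O,
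\]
with $O\subset B^3$ an unknot.

Let $\mathcal K$ be a nontrivial fibered knot. Replace $S^1\times\nu O$ by $S^1\times(S^3\setminus\nu\mathcal K)$, matching the longitude of each knot with the meridian of the other. This is a knot surgery along $F_0$. It replaces $B^3$ by a ball, and so it turns $S^4$ into $S^4$. All embedded circles in $S^4$ are isotopic, so it turns $\nu S$ into $S^2\times D^2$. Any union of two copies of $S^2\times D^2$ along their boundaries is an $S^2$-bundle over $S^2$. Therefore the surgery turns $M_0$ into $\CP\#8\CPb$.

Let $X$ be the result of the same surgery along $F\subset E(1)$. It contains $V$. The two surgeries have disjoint supports, so the blow-down of $V\subset X$ is $\CP\#8\CPb$.

It remains to compute $\kappa(X)$. By \cite{FS3}, $X$ is homeomorphic to $E(1)$, and it is a symplectic sum of $E(1)$ and $S^1\times S^3_0(\mathcal K)$ along tori. By \cite{U1}, a positive genus sum is minimal if neither surface is disjoint from a symplectic exceptional sphere and neither summand is a sphere bundle. This applies here, since $F$ is anticanonical and the second summand is aspherical. So $X$ is minimal and simply connected with $K_X^2=0$, and hence it is not rational or ruled. Its signature is $-8$, so $K_X\ne0$ by Rokhlin's theorem. Thus $\kappa(X)=1$.
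\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} F. Bonahon, \emph{Diff\'eotopies des espaces lenticulaires}, Topology 22 (1983).

\bibitem{Boy} J. Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988).

\bibitem{Don} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987).

\bibitem{D} J. G. Dorfmeister, \emph{Kodaira dimension of fiber sums along spheres}, arXiv:1008.4447.

\bibitem{DLW} J. G. Dorfmeister, T.-J. Li and W. Wu, \emph{Stability and existence of surfaces in symplectic 4-manifolds with $b^+=1$}, J. Reine Angew. Math. 742 (2018).

\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.

\bibitem{El} N. Elkies, \emph{A characterization of the $\Z^n$ lattice}, Math. Res. Lett. 2 (1995).

\bibitem{FS1} R. Fintushel and R. Stern, \emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. 19 (1995).

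\bibitem{FS2} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. 46 (1997).

\bibitem{FS3} R. Fintushel and R. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. 134 (1998).

\bibitem{KS} \c C. Karakurt and L. Starkston, \emph{Surgery along star-shaped plumbings and exotic smooth structures on 4-manifolds}, Algebr. Geom. Topol. 16 (2016).

\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{KLT} \c C. Kutluhan, Y.-J. Lee and C. H. Taubes, \emph{$HF=HM$, I--V}, Geom. Topol. 24 (2020).

\bibitem{Li1} T.-J. Li, \emph{Smoothly embedded spheres in symplectic 4-manifolds}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem{Li2} T.-J. Li, \emph{Symplectic 4-manifolds with Kodaira dimension zero}, J. Differential Geom. 74 (2006).

\bibitem{Li3} T.-J. Li, \emph{Kodaira dimension in low dimensional topology}, arXiv:1511.04831.

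\bibitem{LL} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).

\bibitem{LY} T.-J. Li and S.-T. Yau, \emph{Embedded surfaces and Kodaira dimension}, ICCM 2007.

\bibitem{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).

\bibitem{MMP} M. Mari\~no, G. Moore and G. Peradze, \emph{Superconformal invariance and the geography of four-manifolds}, arXiv:hep-th/9812055.

\bibitem{Mi} M. Michalogiorgaki, \emph{Rational blow-down along Wahl type plumbing trees of spheres}, Algebr. Geom. Topol. 7 (2007).

\bibitem{N} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005).

\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

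\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003).

\bibitem{PS} H. Park and D. Shin, \emph{Symplectic rational blow-ups on rational 4-manifolds}, arXiv:2111.07501.

\bibitem{P} J. Park, \emph{Seiberg--Witten invariants of generalised rational blow-downs}, Bull. Austral. Math. Soc. 56 (1997).

\bibitem{Sp} M. Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. 131 (1990).

\bibitem{SSW} A. Stipsicz, Z. Szab\'o and J. Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. 1 (2008).

\bibitem{T1} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994).

\bibitem{T2} C. H. Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).

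\bibitem{U1} M. Usher, \emph{Minimality and symplectic sums}, Int. Math. Res. Not. (2006).

\bibitem{U2} M. Usher, \emph{Kodaira dimension and symplectic sums}, Comment. Math. Helv. 84 (2009).

\end{thebibliography}

\end{document}
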